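\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\s{\mathbb S}
\newcommand\Mo{M^\circ}
\newcommand\dd{\mathrm d}
\newcommand\pr{\mathrm{pr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Lef{\operatorname{Lef}}
\newcommand\mer{\mathfrak m}

\title{Bott--Cattaneo--Rossi invariants and Reidemeister torsion\\ for all high-dimensional long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define the Bott--Cattaneo--Rossi invariants of every long knot $\R^n\hookrightarrow\Mo$, where $n\geq2$ has either parity and $\Mo$ is any punctured rational homology $(n+2)$-sphere. We prove that their generating series is, up to sign, the logarithm of the Reidemeister torsion of the complement. There is no hypothesis on the tangent bundle of $\Mo$, on the derivative of the knot or on its homology class. In particular, the torsion formula holds for all knots when $n\equiv3\bmod4$. For even $n$, the definition involves a local correction term, and we show that this term cannot be dropped.
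\end{abstract}

\section{Introduction}

Bott \cite{Bo} used integrals over configuration spaces to build an invariant of odd-dimensional knots of codimension two. Cattaneo and Rossi \cite{CR,Ro} placed it in a sequence $(Z_k)_{k\geq2}$ of invariants of long knots $\R^n\hookrightarrow\R^{n+2}$, for odd $n\geq3$. These are the \emph{BCR invariants}. Watanabe \cite{Wa} related them to the Alexander polynomial for ribbon knots. When $n$ is even, an extra boundary term appears, called the anomaly. A corrected invariant is given in \cite{CR,Wa} for $(n,k)=(2,3)$, and Sakai and Watanabe \cite{SW} study such corrections on spaces of long embeddings.

The main theorem of Leturcq's article \cite{L1} extends $Z_k$, for odd $n\geq3$, to long knots in parallelized punctured integral homology spheres. It shows that $Z_k$ is a rational invariant, which vanishes for odd $k$. In \cite{L2}, Leturcq expressed the $Z_k$ in terms of the Reidemeister torsion for \emph{virtually rectifiable} knots. This condition requires that the derivative of a connected sum of copies of the knot can be made constant in some parallelization. It always holds when $n\equiv1\bmod4$. It is a true restriction when $n\equiv3\bmod4$, because the Smale invariant of a knot can then have infinite order \cite{HM}. For even $n$, the formula of \cite{L2} is stated in parallelizable integral homology spaces. It relies on a proof of invariance that is announced there, and that we have not found in print. Null-homologous knots of dimension $n=1$ are treated in \cite{L3}.

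Our main result, Theorem \ref{main}, removes these hypotheses for $n\geq2$. It defines $Z_k$ for every long knot in every punctured rational homology sphere, and it computes this invariant:
\[\sum_{k\geq2}Z_k(\psi)h^k=(-1)^n\log\mathcal T_\psi(h),\]
where $\mathcal T_\psi$ is the normalized torsion of Section \ref{S-tor}. The main theorem of \cite{L1} follows (Corollary \ref{cor}). The formula is new for the knots that are not virtually rectifiable, already in $\R^{n+2}$. Both the definition and the formula are new in rational homology spheres, which need not be spin, and in which the knot need not be null-homologous. For even $n$, we obtain a complete proof of invariance in every degree.

For odd $n$, $Z_k$ is the usual sum of integrals. For even $n$, we subtract an explicit local term, which is zero for propagating forms adapted to the knot. Proposition \ref{sharp} shows that this term is needed for general propagating forms, even symmetric ones. We do not decide whether it vanishes for the rotation-invariant forms of $\R^{n+2}$, and we do not consider $n=1$.

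Several ideas of the proof are borrowed. The cancellations of faces come from \cite{Bo,Ko,Ro,Wa,L1}; we rewrite them with a sign rule that does not depend on the parity of $n$. Propagators that do not come from a parallelization appear in \cite{BC}. Prescribing a propagator outside a compact piece, and extending it by a cohomological argument, is a method of Kuperberg and Thurston \cite{KT} and of Lescop \cite{Les}. The idea of using Seifert hypersurfaces so that only one diagram survives is due to Leturcq \cite{L2}. We add two ingredients. First, we constrain the propagating forms only along the knot and at infinity, which leaves no obstruction. Second, we evaluate the surviving integral by a relative Lefschetz formula, which allows hypersurfaces with several sheets along the knot. We do not use the results of \cite{L2}.

Section \ref{S2} contains the definitions and statements. Section \ref{S3} reduces the main theorem to one computation, which occupies Sections \ref{S4} and \ref{S5}. Section \ref{S6} studies the faces of the configuration spaces, and Section \ref{S7} proves Corollary \ref{cor} and Proposition \ref{sharp}.

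\section{Definition of the BCR invariants in all dimensions}\label{S2}

Fix integers $n\geq2$ and $k\geq2$. Points of $\R^{n+2}=\C\times\R^n$ are written $x=(z,y)$, and $\arg z$ takes values in $\R/\Z$. Homology and cohomology have real coefficients unless otherwise stated. Boundaries are oriented with the outward normal first, and fiber integrals are taken with the fiber first.

\subsection{Asymptotic rational homology $\R^{n+2}$ and long knots}

Let $M$ be a closed oriented smooth manifold with the rational homology of $\s^{n+2}$. Identify a ball around a point $\infty\in M$ with the exterior of the unit ball in $\R^{n+2}\cup\{\infty\}$, preserving orientations. We call $\Mo=M\setminus\{\infty\}$ an \emph{asymptotic rational homology $\R^{n+2}$}. A \emph{long knot} is a smooth embedding $\psi\colon\R^n\hookrightarrow\Mo$ such that $\psi(y)=(0,y)$ for $|y|\geq1$. Set $K=\psi(\R^n)$ and $Y=\Mo\setminus K$.

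A \emph{framing} of $\psi$ is an oriented trivialization $\varphi$ of $\psi^*T\Mo$ by $\C\times\R^n$, standard outside a compact set, whose restriction to $0\times\R^n$ is $T\psi$. Framings exist. Indeed, the obstruction is the normal Euler class of $K\cup\{\infty\}$, which lies in $H^2(\s^n;\Z)$ and is rationally zero.

\subsection{Reidemeister torsion}\label{S-tor}

By Alexander duality, $Y$ has the rational homology of a circle. The oriented meridian is $m$ times a generator of $H_1(Y;\Z)/\mathrm{torsion}$, where $m\geq1$ is the order of the class of the knot in $H_n(M;\Z)$. Let $\widetilde Y$ be the infinite cyclic cover, and let $t$ be the generator of its deck group such that a lift of the meridian goes from a point $x$ to $t^mx$. Let $\Delta_q(t)$ be the order of the $\Q[t^{\pm1}]$-module $H_q(\widetilde Y;\Q)$. We have $\Delta_0=t-1$, and $\Delta_q(1)\neq0$ for $q\geq1$ (see Lemma \ref{alex}). Set
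\[R(t)=\prod_{q\geq0}\Delta_q(t)^{(-1)^{q+1}},\qquad \mathcal T_\psi(h)=c\,e^{c'h}\,(e^h-1)\,R(e^{h/m}),\]
where the constants $c$ and $c'$ are chosen so that $\mathcal T_\psi(h)=1+O(h^2)$. The fraction $R$ is the Reidemeister torsion of $Y$, up to units of $\Q[t^{\pm1}]$ \cite{M2}. We write
\[\log\mathcal T_\psi(h)=\sum_{k\geq2}T_k(\psi)h^k\in\Q[[h]].\]

\subsection{BCR diagrams}

The following description is equivalent to the one in \cite[Section 2.2]{L1}. Start from an oriented cycle with at least two edges, each of which is declared \emph{internal} or \emph{external}. At each vertex where two edges of the same kind meet, attach a \emph{leg}, which is an external edge coming from a new univalent vertex. The result is a \emph{BCR diagram} $\Gamma$. A vertex is \emph{external} if it lies between two external edges of the cycle, and \emph{internal} otherwise.

Every vertex $v$ has exactly one outgoing edge $e(v)$. The diagram has \emph{degree} $k$ if its vertex set $V$ has $2k$ elements. The \emph{wheel} $\Gamma_k$ is the degree $k$ diagram without internal edges. Set $\varepsilon(\Gamma_k)=-1$, and $\varepsilon(\Gamma)=1$ for the other diagrams.

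We group the vertices into ordered pairs. A leg from $\ell$ to $w$ gives the pair $\ell w$. A maximal path of external edges of the cycle, from a bivalent vertex $a$ to a bivalent vertex $b$, gives the pair $ba$. Writing these pairs in any order gives the \emph{word} $v_1\cdots v_{2k}$ of $\Gamma$.

\subsection{Configuration spaces}\label{S-conf}

We use the compactifications of \cite{Ro,Si}, as described in \cite[Sections 2.3, 2.4, 3.2 and 7]{L1}. Their construction depends neither on the parity of $n$ nor on the homology of $M$.

The space $C_2(\Mo)$ is obtained from $M^2$ by blowing up $(\infty,\infty)$, and then $\infty\times M$, $M\times\infty$ and the diagonal. Its boundary is the union of the closure of the unit tangent bundle $U\Mo$ and of the set $\partial_\infty$ where at least one point is at infinity. The Gauss map $G(x,x')=(x'-x)/|x'-x|$ extends smoothly to $C_2(\R^d)$. For any $\Mo$, the same limits define a map $G\colon\partial_\infty\to\s^{n+1}$.

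For a BCR diagram $\Gamma$, the compact manifold with corners $C_\Gamma$ compactifies the space of injective maps $V\to\Mo$ that send the internal vertices into $K\cong\R^n$. Each edge $e$ gives a smooth map $p_e$ from $C_\Gamma$ to $C_2(\R^n)$ if $e$ is internal, and to $C_2(\Mo)$ if $e$ is external. The faces of codimension one are of two types.
\begin{itemize}
\item The vertices of a nonempty set $S$ go to infinity. This \emph{infinite face} is the product of the configuration space of $V\setminus S$ and of the space $C_{S,\infty}$ of injective maps $S\to\R^{n+2}\setminus\{0\}$, with internal vertices in $0\times\R^n$, modulo dilations. If $e$ meets $S$, then $G\circ p_e$ factors through $C_{S,\infty}$.
\item The vertices of a set $S$ with at least two elements collide at a point $x$. Let $L_S$ be the vector space of maps $u\colon S\to T_x\Mo$ that send internal vertices into $T_xK$, modulo constant maps. Let $Q_S$ be its sphere of rays. The face $\partial_SC_\Gamma$ fibers over the configuration space of the quotient graph $\Gamma/S$, and its fiber is the set of injective elements of $Q_S$. An edge $e$ from $v$ to $w$ inside $S$ has a \emph{vector} $u_e=u(w)-u(v)$, and $p_e$ records $x$ and the direction of $u_e$.
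\end{itemize}
The face $\partial_SC_\Gamma$ is \emph{anomalous} if $S=V$, \emph{principal} if $S$ consists of two vertices joined by exactly one edge, and \emph{hidden} otherwise.

\subsection{Propagating forms}

\begin{df}
An \emph{internal propagating form} is a closed $(n-1)$-form $\alpha$ on $C_2(\R^n)$ that restricts to $G^*\omega_\alpha$ on the boundary. An \emph{external propagating form} is a closed $(n+1)$-form $\beta$ on $C_2(\Mo)$ that restricts to $G^*\omega_\beta$ on $\partial_\infty$. Here $\omega_\alpha$ and $\omega_\beta$ are top-degree forms with integral one on $\s^{n-1}$ and $\s^{n+1}$. A \emph{family} $F=(\alpha_i,\beta_i)_{1\leq i\leq2k}$ consists of $2k$ forms of each kind.
\end{df}

No condition is imposed on $U\Mo$. Since $\beta$ is closed, its integral over each fiber of $U\Mo$ is one.

Let $U_\psi$ be the closure in $C_2(\Mo)$ of $U\Mo|_K$. A framing $\varphi$ identifies it with $\mathbb D^n\times\s^{n+1}$, where $\mathbb D^n$ is $\R^n$ with its sphere at infinity. Let $\pr$ be the projection to $\s^{n+1}$. Since $H^{n+1}(U_\psi,\partial U_\psi)\cong H^1(\s^{n+1})=0$, we can write
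\begin{equation}\label{zeta}
\beta_i|_{U_\psi}=\pr^*\omega_{\beta_i}+\dd\zeta_i,\qquad\zeta_i|_{\partial U_\psi}=0.
\end{equation}
The family is \emph{adapted} to $\varphi$ if $\beta_i|_{U_\psi}=\pr^*\omega_{\beta_i}$ for all $i$. For odd $n$, it is \emph{antisymmetric along the knot} if the antipodal maps change the signs of all the forms $\omega_{\alpha_i}$ and $\beta_i|_{U_\psi}$.

\subsection{The integrals and their anomalous part}

Let $\sigma$ be a bijection from the edges of $\Gamma$ to $\{1,\dots,2k\}$; we call $\sigma(e)$ the \emph{label} of $e$. Set $\omega_{e,\sigma}=p_e^*\alpha_{\sigma(e)}$ if $e$ is internal, and $\omega_{e,\sigma}=p_e^*\beta_{\sigma(e)}$ if $e$ is external. Orient $C_\Gamma$ as a product, in the order of the word $v_1\cdots v_{2k}$ of $\Gamma$, and set
\begin{equation}\label{form}
\omega_\Gamma=\frac{(-1)^{(n+1)k}\,\varepsilon(\Gamma)}{(2k)!\,|\mathrm{Aut}\,\Gamma|}\sum_\sigma\omega_{e(v_1),\sigma}\wedge\dots\wedge\omega_{e(v_{2k}),\sigma},\qquad
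I_k(F,\psi)=\sum_\Gamma\int_{C_\Gamma}\omega_\Gamma.
\end{equation}
The last sum runs over the isomorphism classes of diagrams of degree $k$.

Exchanging two letters of the word multiplies the orientation by $(-1)^n$ and the form by $(-1)^{n+1}$. Thus \emph{the integral is alternating in the letters, for both parities of $n$}. In particular, the order of the pairs does not matter.

A framing identifies the anomalous face with a dense open subset of $\R^n\times Q_V$. On $[0,1]\times\partial_VC_\Gamma$, with first coordinate $\lambda$, let $\omega_\Gamma^{\mathrm{an}}$ be given by (\ref{form}), with $\beta_i$ replaced by $\pr^*\omega_{\beta_i}+\dd(\lambda\zeta_i)$. The \emph{anomaly} is
\[A_k(F,\psi)=\sum_\Gamma\int_{[0,1]\times\partial_VC_\Gamma}\omega^{\mathrm{an}}_\Gamma.\]
It only involves the restrictions of the propagating forms to the unit tangent bundles along the knot.

\subsection{Definition and computation of $Z_k$}

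\begin{theo}\label{main}
Let $n\geq2$, and let $\psi$ be any long knot in any asymptotic rational homology $\R^{n+2}$. For every $k\geq2$, the following properties hold.
\begin{enumerate}
\item Every framing of $\psi$ has adapted families of propagating forms.
\item The number $Z_k(\psi)=I_k(F,\psi)-A_k(F,\psi)$ does not depend on the family $F$, on the framing or on the forms $\zeta_i$, and
\[Z_k(\psi)=(-1)^n\,T_k(\psi).\]
\item The anomaly $A_k(F,\psi)$ is zero if $F$ is adapted to a framing. It is also zero if $n$ is odd and $F$ is antisymmetric along the knot.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor}
The number $Z_k(\psi)$ is a rational isotopy invariant, determined by $m$ and the polynomials $\Delta_q$. It vanishes when $k\equiv n\bmod2$, and it is additive under connected sum. For odd $n$ and an integral homology sphere $M$, it equals the invariant $Z_k$ of \cite{L1}.
\end{cor}

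\begin{ex}
Perform surgery on a closed braid with $m$ strands and one component in $\s^1\times\s^{n+1}$. The result is a rational homology sphere, and the belt sphere gives a long knot of order $m$. Its complement fibers over the circle, with fiber $\s^{n+1}$ minus $m$ points that are permuted cyclically. So $\Delta_n=(t^m-1)/(t-1)$, and $\Delta_q=1$ for the other $q\geq1$. For odd $n$, we obtain
\[\sum_{k\geq2}Z_kh^k=-2\log\frac{\sinh(h/2)}{m\sinh(h/2m)},\qquad Z_2=-\frac{m^2-1}{12m^2}.\]
\end{ex}

For even $n$, the antipodal maps of $\s^{n\pm1}$ preserve orientations, so the natural symmetry condition is invariance. It does not make the anomaly vanish.

\begin{prop}\label{sharp}
Let $n\geq2$ be even, and let $\psi$ be the trivial knot of $\R^{n+2}$. There is a family $F$, whose forms are invariant under the exchange of the two points, such that $I_3(F,\psi)\neq0=Z_3(\psi)$.
\end{prop}

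\section{Dependence on the propagating forms}\label{S3}

\subsection{Vanishing lemmas for the faces}

The two lemmas of this subsection are proved in Section \ref{S6}.

\begin{lm}\label{subgraph}
Let $H\neq\Gamma$ be a subgraph of $\Gamma$ whose vertex set $S$ has at least two elements. Assume that $H$ is not a single edge. Then one of the following holds.
\begin{enumerate}
\item[(a)] At each injective point of $Q_S$, some nonzero tangent vector is killed by the direction maps of all the edges of $H$.
\item[(b)] Exchanging the vectors of some two edges of $H$ of the same kind, and keeping the other edge vectors of $H$, defines a linear involution of $L_S$ with determinant $(-1)^n$.
\end{enumerate}
\end{lm}

We use this lemma as follows. On a bundle with fiber $Q_S$, take the product of a form from the base and of the forms of the edges of $H$, and sum it over the permutations of the labels of these edges. If this sum has top degree, \emph{its integral is zero}. In case (a), the form itself vanishes. In case (b), the involution multiplies the orientation by $(-1)^n$ and the form by $(-1)^{n+1}$.

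An \emph{interpolation} between two families consists of closed forms $\tilde\alpha_i$ on $[0,1]\times C_2(\R^n)$ and $\tilde\beta_i$ on $[0,1]\times C_2(\Mo)$ that restrict to the two families at the ends. We require their restrictions to $[0,1]\times\partial C_2(\R^n)$ and $[0,1]\times\partial_\infty$ to be pullbacks by $\mathrm{Id}\times G$. Formula (\ref{form}) then defines a closed form $\tilde\omega_\Gamma$ on $[0,1]\times C_\Gamma$.

\begin{lm}\label{faces}
For any interpolation from $F$ to $F'$,
\[I_k(F',\psi)-I_k(F,\psi)=\sum_\Gamma\int_{[0,1]\times\partial_VC_\Gamma}\tilde\omega_\Gamma.\]
\end{lm}

\subsection{Adapted families}

\begin{lm}\label{adapted}
If $F$ and $F'$ are adapted to the same framing, then $I_k(F,\psi)=I_k(F',\psi)$.
\end{lm}

\begin{proof}
Duality, excision and the acyclicity of $\Mo$ give
\[H^{n+1}(C_2(\Mo),\partial_\infty)\cong H_{n+3}(\Mo\times\Mo,\mathrm{diagonal})=0.\]
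Choose $\theta_i$ on $\s^{n+1}$ with $\dd\theta_i=\omega_{\beta_i'}-\omega_{\beta_i}$. Then $\beta_i'-\beta_i=\dd\xi_i$ for a form $\xi_i$ that restricts to $G^*\theta_i$ on $\partial_\infty$.

The form $\xi_i-\pr^*\theta_i$ is closed on $U_\psi$ and vanishes on $\partial U_\psi$. The group $H^n(U_\psi,\partial U_\psi)$ is spanned by a compactly supported $n$-form $\eta$ of $\R^n$. After adding to $\xi_i$ the differential of a form that vanishes on $\partial_\infty$, we have $\xi_i|_{U_\psi}=\pr^*\theta_i+c_i\eta$ with $c_i\in\R$. Set $\tilde\beta_i=\beta_i+\dd(\lambda\xi_i)$. Its restriction to $[0,1]\times U_\psi$ is the sum of $c_i\,\dd\lambda\wedge\eta$ and of a form pulled back from $[0,1]\times\s^{n+1}$. Define $\tilde\alpha_i$ similarly, using $H^{n-1}(C_2(\R^n),\partial C_2(\R^n))\cong H_{n+1}(\s^{n-1})=0$.

Expand $\tilde\omega_\Gamma$ on $[0,1]\times\R^n\times Q_V$. The terms without $\eta$ are pulled back from $[0,1]\times Q_V$, so they vanish by dimension. The terms with two factors $\eta$ vanish too. The terms in which one edge $e$ carries $\dd\lambda\wedge\eta$ have total integral zero, by Lemma \ref{subgraph} applied to $\Gamma$ with $e$ removed. We conclude with Lemma \ref{faces}.
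\end{proof}

\subsection{Reduction of Theorem \ref{main} to one computation}

We prove the following proposition in Sections \ref{S4} and \ref{S5}.

\begin{prop}\label{compute}
For every framing, there is an adapted family $F$ with $I_k(F,\psi)=(-1)^nT_k(\psi)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is part of the proposition. Let $F$ be any family, and choose $\varphi$ and the $\zeta_i$ as in (\ref{zeta}). Extend the $\zeta_i$ to forms on $C_2(\Mo)$ that vanish on $\partial_\infty$. The family $F_0=(\alpha_i,\beta_i-\dd\zeta_i)$ is adapted to $\varphi$, and the forms $\alpha_i$ and $\beta_i-\dd\zeta_i+\dd(\lambda\zeta_i)$ interpolate from $F_0$ to $F$. Lemmas \ref{faces} and \ref{adapted} and Proposition \ref{compute} give
\[I_k(F,\psi)-A_k(F,\psi)=I_k(F_0,\psi)=(-1)^nT_k(\psi).\]
This proves the second assertion. It also shows that $A_k$ does not depend on $\varphi$ or on the $\zeta_i$.

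If $F$ is adapted, then $A_k=0$ by taking $\zeta_i=0$. If $n$ is odd and $F$ is antisymmetric along the knot, take the $\zeta_i$ antisymmetric. The space $L_V$ has odd dimension, so $u\mapsto-u$ reverses the orientation of $Q_V$. This map changes the sign of each of the $2k$ edge forms. Hence $A_k=0$.
\end{proof}

\section{Propagating forms supported near Seifert hypersurfaces}\label{S4}

\subsection{Coordinates}

Fix a framing $\varphi$. By the tubular neighborhood theorem, some set $\{|z|<\epsilon\}\cup\{|x|>1/\epsilon\}$ embeds in $\Mo$ by a map that is the identity near infinity, extends $\psi$, and has differential $\varphi$ along $K$. Choose a closed round ball $D\subset(0,\infty)\times\R^n$ so large that this set contains the closure of the complement of the solid torus $X_0=\{(z,y)\mid(|z|,y)\in D\}$. Then
\[\Mo=(\R^{n+2}\setminus X_0)\cup X,\]
where $X$ is a compact deformation retract of $Y$. The coordinates $(z,y)$ are defined on the \emph{standard region}, which is the union of $\Mo\setminus X$ and of a small collar of $\partial X$ in $X$. Fix a smooth function $\chi\colon\Mo\to[0,1]$, supported in the standard region and equal to $1$ near the closure of $\Mo\setminus X$.

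As $n\geq2$, the group $H^1(\partial X;\Z)$ is generated by $\arg z$. So the cover $\widetilde Y$ is classified by a smooth map $f\colon Y\to\R/\Z$ that equals $m\arg z$ on the standard region. Extend $(|z|,y)$ to a smooth map $X\to D$, and set $z=|z|e^{2\pi\sqrt{-1}f/m}$ on $X$. Outside the standard region, $z$ is only defined up to the group $\mu_m$ of $m$-th roots of unity.

Choose a closed arc $J\subset\R/\Z$ of length less than $\frac12$ that consists of regular values of $f$. Orient $\Sigma_s=f^{-1}(s)$ so that $\dd f$ followed by the orientation of $\Sigma_s$ orients $Y$. Identify $f^{-1}(J)$ with $J\times\Sigma$, using rotations outside $X$. The hypersurface $\Sigma$ has $m$ sheets along $K$. It need not be connected.

Choose disjoint closed arcs $J_1,\dots,J_{2k}$ inside $J$. Let $\omega_j$ be a $\mu_m$-invariant form of integral one on $\s^{n+1}$, supported in
\[\{(z,y)\mid |y|\leq|z|,\ m\arg z\in\operatorname{int}J_j\}.\]
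We write $\omega_j(v)$ for its pullback by the direction of a nonzero vector-valued map $v$.

The \emph{model} is the trivial knot of $\R^{n+2}$, with the map $f^0=m\arg z$ and the forms $\beta_j^0=\omega_j(x'-x)$. Objects of the model carry a superscript $0$. For example, $\Sigma^0$ consists of $m$ open half-spaces.

\subsection{Construction of the forms}

A form on a product is \emph{properly supported} if both projections are proper on its support.

\begin{lm}\label{special}
There are external propagating forms $\beta_j$ adapted to $\varphi$, and a compact set $X'$ with $X\subset X'\subset Y$, that have the following properties for distinct $i,j,l$.
\begin{enumerate}
\item The form $\beta_j$ vanishes on $C_2(K)$. On $K\times Y$, it is supported in $K\times f^{-1}(J_j)$, and its integral over $K$ is $\frac1mf^*\nu_j$, for a $1$-form $\nu_j$ of integral one supported in $J_j$.
\item It vanishes on $f^{-1}(J_i)\times K$.
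\item Its restriction to $f^{-1}(J_i)\times f^{-1}(J_l)$ is properly supported. When one point lies outside $X'$, this restriction vanishes if the other point lies in $X$, and equals $\beta_j^0$ otherwise.
\end{enumerate}
The model satisfies (1), (2) and the first assertion of (3).
\end{lm}

\begin{proof}
For small $r>0$, let $X_r$ be the union of $X$ and of the points outside $X$ with $r\leq|z|\leq1/r$ and $|y|\leq1/r^2$. Let $\mathcal O\subset C_2(\Mo)$ be the open set where at least one of the two points is not in $X_r$. We first define $\beta_j$ on $\mathcal O$.

If neither point is in $X$, set $\beta_j=\beta_j^0$. If $x'\in X$ and $x\notin X_r$, set
\[\beta_j=\begin{cases}\omega_j(z'-\chi(x')z,\;y'-y)&\text{if }|z|<r,\\ \omega_j(\chi(x')z'-z,\;y'-y)&\text{if }|z|>1/r,\\0&\text{otherwise.}\end{cases}\]
If $x\in X$ and $x'\notin X_r$, use the same rule: multiply the smaller of $z$ and $z'$ by $\chi(x)$ when $|z'|<r$ or $|z'|>1/r$, and take $0$ otherwise.

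The ambiguity of $z$ on $X$ is harmless, since it only occurs where $\chi=0$ and since $\omega_j$ is $\mu_m$-invariant. The formulas agree with $\beta_j^0$ near $\partial X$. When the point outside $X_r$ has $|z|<2/r$ and $|y|>1/r^2$, they all give zero, because $|y'-y|>|z|+|z'|$. So we obtain a smooth closed form on $\mathcal O$. It restricts to $G^*\omega_j$ on $\partial_\infty$, and to $\pr^*\omega_j$ on $U_\psi$.

In the interior of $C_2(\Mo)$, the complement of $\mathcal O$ is $X_r^2$ minus the diagonal. Alexander duality gives
\[H^{n+2}(C_2(\Mo),\mathcal O)\cong H_{n+2}(X_r\times X_r,\mathrm{diagonal})=0,\]
since $X_r$ has the homology of a circle and $n+2\geq4$. So our form is, on $\mathcal O$, the sum of a globally defined closed form and of an exact form. Cutting off a primitive of the latter gives a closed form $\beta_j$ on $C_2(\Mo)$, which is given by the above formulas whenever a point lies outside $X'=X_{r/2}$.

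On $K\times Y$, we have $\beta_j=\omega_j(z',y'-y)$. Integrating over $y$ gives the pullback by $\arg z'$ of a $\mu_m$-invariant $1$-form. This form has integral one, since $(y,\vartheta)\mapsto(e^{2\pi\sqrt{-1}\vartheta},-y)$ induces an orientation-preserving diffeomorphism from $\R^n\times\R/\Z$ onto $\s^{n+1}\setminus\s^{n-1}$. As $\omega_j$ vanishes near $\s^{n-1}$, this proves (1).

Note that neither $J_i$ nor $J_i+\frac12$ meets $J_j$. On $Y\times K$, we have $\beta_j=\omega_j(-z,y'-y)$, which proves (2). If one point is in $X$ and the other one is outside $X'$, then $m$ times the argument of the first entry of $\omega_j$ is within $O(r)$ of $f(x')$ or of $f(x)+\frac m2$. For small $r$, this gives the vanishing in (3).

Finally, consider a point of the support of $\beta_j^0$ with $f^0(x)\in J_i$ and $f^0(x')\in J_l$. The angles of $z'-z$ with $z$ and with $z'$ stay away from $0$ and $\frac12$. By the law of sines, $|z'|/|z|$ is bounded above and below. Moreover $|y'-y|\leq|z|+|z'|$. So $\beta_j^0$ is properly supported there, and so is $\beta_j$.
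\end{proof}

\subsection{Reduction to the wheel}

Let $F$ consist of these forms $\beta_j$ and of any internal forms $\alpha_j=G^*\omega_{\alpha_j}$.

A diagram other than the wheel either has an external edge between two internal vertices, or has an external vertex with two incoming edges from internal vertices. In both cases its form vanishes, by Lemma \ref{special}(1) and because the arcs $J_j$ are disjoint.

Set $N=n+1$. Let $x_1,\dots,x_k$ be the external vertices of the wheel in cyclic order, with $x_{k+1}=x_1$. Let $a_i$ be the label of the leg at $x_i$, and let $j_i$ be the label of the edge from $x_i$ to $x_{i+1}$. For $s_i\in J_{a_i}$, let $\kappa_i$ be the restriction of $\beta_{j_i}$ to $\Sigma_{s_i}\times\Sigma_{s_{i+1}}$, and set
\[\Theta=\int_{\Sigma_{s_1}\times\dots\times\Sigma_{s_k}}\kappa_1(x_1,x_2)\wedge\dots\wedge\kappa_k(x_k,x_1).\]

Integrate first over the univalent vertices, and then along the fibers of $f$. At each stage, the $i$-th block of the form has the same degree as the dimension of the $i$-th block of the space: first $2n+2$, then $n+2$, then $N$. So no sign appears. Since $|\mathrm{Aut}\,\Gamma_k|=k$, we obtain
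\begin{equation}\label{wheel}
I_k(F,\psi)=-\frac{(-1)^{Nk}}{k\,m^k}\,\langle\Theta\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the average over all labellings of the integral against $\nu_{a_1}(s_1)\cdots\nu_{a_k}(s_k)$.

\section{Computation of the wheel integral}\label{S5}

\subsection{A relative Lefschetz formula}

A properly supported closed $N$-form $\kappa$ on $\Sigma_s\times\Sigma_{s'}$ induces a map $\kappa_*\colon H^p_c(\Sigma_s)\to H^p_c(\Sigma_{s'})$, given by
\[\kappa_*[\gamma]=(-1)^{N(p+1)}\Big[\int_{x\in\Sigma_s}\gamma(x)\wedge\kappa(x,x')\Big].\]
For a graded endomorphism $P$ of $H_c^*$, set $\Lef(P)=\sum_p(-1)^p\Tr(P|H^p_c)$.

\begin{lm}\label{lef}
We have $(-1)^{Nk}\Theta=\Lef(\kappa_{k*}\cdots\kappa_{1*})-\Lef(\kappa^0_{k*}\cdots\kappa^0_{1*})$.
\end{lm}

\begin{proof}
By Lemma \ref{special}(3), there is a compact set $C\subset\Sigma_{s_1}$ with the following property. When $x_1$ and $x_1'$ lie outside $C$, the product
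\[\kappa_1(x_1',x_2)\wedge\kappa_2(x_2,x_3)\wedge\dots\wedge\kappa_k(x_k,x_1)\]
and the same product for the model are supported where all the points lie outside $X'$, and they are equal there. We may assume that the complement of $C$ consists of $m$ copies of $\s^n\times(0,\infty)$.

Let $g$ be a smooth self-map of $\Sigma_{s_1}$ that is the identity near $C$ and compresses each of these ends into a bounded part of itself. It is homotopic to the identity. Let $\Theta(g)$ be the integral of the above product with $x_1'=g(x_1)$. Define $\Theta^0(g)$ in the model, using the same map on the ends.

The integrand of $\Theta^0$ is a top-degree form pulled back by maps that are invariant under the simultaneous translations along $\R^n$. So it vanishes identically, and the integrand of $\Theta$ has compact support. The integrands of $\Theta$ and $\Theta(g)$ differ only where $x_1\notin C$, and there they agree with those of the model. Hence
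\[\Theta-\Theta(g)=\Theta^0-\Theta^0(g)=-\Theta^0(g).\]

It remains to show that $(-1)^{Nk}\Theta(g)=\Lef(\kappa_{k*}\cdots\kappa_{1*})$; the same proof applies to the model. The form $\kappa_1(g(x_1),x_2)$ is supported where $x_2$ lies in a compact set. By the K\"unneth theorem,
\[\kappa_1(g(x_1),x_2)=\sum_c\delta_c(x_1)\wedge\gamma_c(x_2)+\dd\xi,\]
where the $\delta_c$ and $\gamma_c$ are closed, and where the $\gamma_c$ and $\xi$ are supported over a compact set of values of $x_2$. The product of $\xi$ with the other $\kappa_i$ has compact support, so $\dd\xi$ does not contribute to $\Theta(g)$.

Let $\hat\kappa_i$ be $\kappa_{i*}$ without its sign. Since $g$ is homotopic to the identity, $\hat\kappa_1[\gamma]=\sum_c(\int\gamma\wedge\delta_c)[\gamma_c]$. If $\gamma_c$ has degree $p$, moving $\delta_c$ and the factor $\Sigma_{s_1}$ to the end shows that the term of index $c$ contributes
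\[(-1)^{p+Nkp}\int_{\Sigma_{s_1}}(\hat\kappa_k\cdots\hat\kappa_2\gamma_c)\wedge\delta_c.\]
So $\Theta(g)=\sum_p(-1)^{p+Nkp}\Tr(\hat\kappa_k\cdots\hat\kappa_1|H^p_c)$, which is the required formula.
\end{proof}

\subsection{The operators $\kappa_*$ and the Alexander polynomials}

Everything in this subsection also applies to the model, with the infinite cyclic cover defined by $f^0$.

Identify $H^p_c(\Sigma)$ with $H_{N-p}(\Sigma)$ by Poincar\'e duality. The space $H^p_c(Y)$ is nonzero only for $p=N$ and $p=N+1$. The class dual to the meridian spans $H^N_c(Y)$. Its restriction $\mer\in H^N_c(\Sigma)$ has integral $m$. Therefore
\[H^*_c(\Sigma)=\widetilde H\oplus\R\mer,\]
where $\widetilde H$ is the reduced homology of $\Sigma$. We also identify $\widetilde H$ with $H^*_c(\Sigma)/\R\mer$.

Let $\gamma$ be a compactly supported closed $p$-form on $\Sigma$ with $[\gamma]\in\widetilde H$. Let $\nu$ be a $1$-form of integral one supported in the interior of $J$. The form $\bar\gamma=f^*\nu\wedge\gamma$ has zero integral against the generators $1$ and $\dd f$ of $H^*(Y)$. So it has a compactly supported primitive $\rho$ on $Y$.

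Define $\Lambda[\gamma]\in\widetilde H$ as the class, modulo $\mer$, of the restriction of $\rho$ to the fiber over the initial point of $J$. It is independent of $\rho$, because two primitives differ by a class of $H^*_c(Y)$. It is independent of $\nu$ and of the representative $\gamma$, because changing them changes $\bar\gamma$ by the differential of a form compactly supported over the interior of $J$. By the Stokes theorem, modulo $\mer$,
\begin{equation}\label{jump}
[\rho|_{\Sigma_{s'}}]=\begin{cases}\Lambda[\gamma]&\text{if $s'\in J$ precedes the support of $\nu$,}\\(\Lambda+1)[\gamma]&\text{if $s'\in J$ follows it.}\end{cases}
\end{equation}
Let $\Lambda_q$ be the restriction of $\Lambda$ to $\widetilde H_q(\Sigma)$.

\begin{lm}\label{action}
Let $i,j,l$ be distinct, let $s\in J_i$ and $s'\in J_l$, and let $\kappa$ be the restriction of $\beta_j$ to $\Sigma_s\times\Sigma_{s'}$. Then $\kappa_*$ preserves $\R\mer$, and acts on it by the same scalar as $\kappa_*^0$. On the quotient $\widetilde H$, it acts by $\Lambda+1$ if $s<s'$, and by $\Lambda$ if $s>s'$.
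\end{lm}

\begin{proof}
Represent $\mer$ by a $\mu_m$-invariant form supported far out in the ends of $\Sigma_s$. By Lemma \ref{special}(3), its image is the same form as in the model. This form is $\mu_m$-invariant and supported outside $X$. So its class is $\mer$ multiplied by $\frac1m$ times its integral. This proves the first assertion.

By homotopy invariance, $\kappa_*$ does not depend on $(s,s')\in J_i\times J_l$. Take $[\gamma]\in\widetilde H$, take $\nu$ supported in $J_i$, and set
\[\rho(x')=(-1)^{N(p+1)}\int_{x\in Y}\bar\gamma(x)\wedge\beta_j(x,x').\]
The restriction of $\rho$ to $\Sigma_{s'}$ represents $\kappa_*[\gamma]$.

In the Stokes formula for this fiber integral, only the sphere of directions at $x=x'$ contributes. The sign $(-1)^{n+3}$ of that formula cancels the sign $(-1)^{n+3}$ between the boundary orientation of this sphere and its orientation by the direction of $x'-x$. Moving $\beta_j$ past $\bar\gamma$ costs $(-1)^{N(p+1)}$. Hence $\dd\rho=\bar\gamma$.

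Compactify $Y$ by blowing up $\infty$ and then the closure of $K$. The form $\rho$ extends smoothly. It vanishes on the face over $K$, by Lemma \ref{special}(2). On the face at infinity, it is $\pm(\int_Y\bar\gamma)\,\omega_j=0$. Forms that vanish on the boundary compute compactly supported cohomology, both for $Y$ and for the $\Sigma_{s'}$. So (\ref{jump}) applies to $\rho$.
\end{proof}

\begin{lm}\label{alex}
Up to units of $\R[t^{\pm1}]$, we have $\Delta_q=\det(1-(t-1)\Lambda_q)$ for $q\geq1$, and $\Delta_0=(t-1)\det(1-(t-1)\Lambda_0)$.
\end{lm}

\begin{proof}
Let $W$ be the closure of $Y\setminus f^{-1}(J)$. Let $\iota_-$ and $\iota_+$ be the maps $H_*(\Sigma)\to H_*(W)$ induced by the fibers over the initial and final points of $J$. In the Mayer--Vietoris sequence
\[H_{q+1}(Y)\to H_q(\Sigma)\xrightarrow{\iota_+-\iota_-}H_q(W)\to H_q(Y),\]
we have $H_q(Y)=0$ for $q\geq2$, and $H_1(Y)$ maps isomorphically onto $\R\mer$. So $\iota_+-\iota_-$ is an isomorphism $\widetilde H_q(\Sigma)\to\widetilde H_q(W)$ for all $q$.

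After adding a closed form to $\rho$, we may assume that its restrictions in (\ref{jump}) lie in $\widetilde H$. The form $\rho$ is closed on $W$, so the Stokes theorem gives $\iota_+(\Lambda+1)=\iota_-\Lambda$. On reduced homology, this reads
\[t\iota_+-\iota_-=(\iota_+-\iota_-)(1-(t-1)\Lambda).\]
On $H_0/\widetilde H_0$, the map $t\iota_+-\iota_-$ is multiplication by $t-1$. Thus $t\iota_+-\iota_-$ is injective on $H_*(\Sigma)[t^{\pm1}]$. By the Mayer--Vietoris sequence of the cover, it is a square presentation matrix of $H_*(\widetilde Y)$.
\end{proof}

\subsection{Proof of Proposition \ref{compute}}

For a uniformly random order on $s_1,\dots,s_k$, let $c_k(\Lambda)$ be the expectation of $\prod_{i\in\Z/k}(\Lambda+\mathbf 1_{s_i<s_{i+1}})$. Expand this product. The term without $\Lambda$ is zero. Choosing $\Lambda$ in $r\geq1$ factors cuts the cycle into $r$ runs, of sizes $k_1,\dots,k_r\geq1$. These runs are all increasing with probability $1/(k_1!\cdots k_r!)$. Hence
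\[\frac{c_k(\Lambda)}k=\sum_{r\geq1}\frac{\Lambda^r}r\sum_{k_1+\dots+k_r=k}\frac1{k_1!\cdots k_r!},\qquad\sum_{k\geq1}\frac{c_k(\Lambda)}kh^k=-\log\big(1-(e^h-1)\Lambda\big).\]

For a random labelling of the wheel, the order of the arcs $J_{a_1},\dots,J_{a_k}$ is uniform. In Lemma \ref{lef}, the contributions of $\R\mer$ to the two traces cancel, by Lemma \ref{action}. So (\ref{wheel}) becomes
\[I_k(F,\psi)=-\frac1{k\,m^k}\sum_q(-1)^{N-q}\big(\Tr c_k(\Lambda_q)-\Tr c_k(\Lambda^0_q)\big).\]
This is the coefficient of $h^k$ in
\[(-1)^n\sum_q(-1)^{q+1}\log\frac{\det(1-(e^{h/m}-1)\Lambda_q)}{\det(1-(e^{h/m}-1)\Lambda^0_q)}.\]
By Lemma \ref{alex}, this series equals $(-1)^n\log\big(R(e^{h/m})/R^0(e^{h/m})\big)$, up to an affine function of $h$. The cover of the model consists of $m$ contractible components, which $t$ permutes cyclically. So $R^0(t)=(t^m-1)^{-1}$, and $I_k(F,\psi)=(-1)^nT_k(\psi)$.\qed

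\section{Proofs of Lemmas \ref{subgraph} and \ref{faces}}\label{S6}

\subsection{Proof of Lemma \ref{subgraph}}

Suppose that $H$ is disconnected. Translate one of its components by a vector of $T_xK$, or of $T_x\Mo$ if $S$ has no internal vertex. Since $n\geq2$, this vector can be chosen not parallel to $u(v)-u(w)$, for a vertex $v$ in the component and a vertex $w$ outside it. This gives (a).

From now on, $H$ is connected, so a point of $L_S$ is determined by its edge vectors. We use three moves.
\begin{itemize}
\item \emph{Sliding.} Suppose that $|S|\geq3$ and that $v$ is univalent in $H$. Suppose also that $v$ is external, or that $v$ and its neighbor are both internal. Moving $v$ along its edge gives (a).
\item \emph{Reflection} \cite{Ko}. Suppose that the edges of $H$ at $v$ are one edge from $v'$ and one edge to $v''$. Suppose also that $v$ is external, or that both edges are internal. Replace $u(v)$ by $u(v')+u(v'')-u(v)$. This exchanges the two edge vectors, and the $(-1)$-eigenspace has dimension $n+2$ or $n$. This gives (b).
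\item \emph{Exchange.} Suppose that $H$ is a tree, and that two edges $e$, $e'$ of the same kind satisfy $u_e-u_{e'}\in T_xK$ for all $u$. In a tree, any edge vectors in $T_xK$ can be realized. So exchanging $u_e$ and $u_{e'}$ preserves $L_S$, and the $(-1)$-eigenspace has dimension $n$. This gives (b).
\end{itemize}

If $H$ contains the cycle of $\Gamma$, then some leg is missing, and we reflect the vertex to which it is attached. Otherwise, $H$ is a tree with at least two edges.

If this tree has an external vertex, choose one, $v$, that receives no edge of $H$ from an external vertex. If $H$ contains both incoming edges of $v$, they come from internal vertices, and we exchange them. If not, either $v$ is univalent in $H$ and we slide it, or it has one incoming and one outgoing edge and we reflect it. If the tree has no external vertex, we slide any of its leaves.\qed

\subsection{Infinite and hidden faces}

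By the Stokes theorem, the difference in Lemma \ref{faces} is $\sum_\Gamma\int_{[0,1]\times\partial C_\Gamma}\tilde\omega_\Gamma$. The hidden faces contribute zero, by Lemma \ref{subgraph} applied to the subgraph spanned by $S$.

For the infinite faces, we use the count of \cite[Section 7.1]{L1}. Give the tail and head of an edge the weights $n$ and $1$ if it is external, and $n-1$ and $0$ if it is internal. The weights of an edge add up to the degree of its form. The weights at a vertex add up to $n$ if it is internal, and to $n+2$ otherwise. In particular, $\omega_\Gamma$ has top degree, and the weights at the vertices of $S$ add up to $\dim([0,1]\times C_{S,\infty})$.

Suppose that $S\neq V$. If $S$ meets the cycle, some edge enters $S$ from outside. If it does not, some leg leaves $S$. In both cases, an edge that meets $S$ has an end of positive weight outside $S$. So the product of the forms of the edges that meet $S$ has degree greater than $\dim([0,1]\times C_{S,\infty})$. It is pulled back from that space, so it vanishes.

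If $S=V$, the translations along $\R^n$ preserve all the edge directions, and $\tilde\omega_\Gamma$ vanishes on the face again.

\subsection{Principal faces}

Consider the principal face of an edge $e$ from $v$ to $w$, and let $*$ be the merged vertex of $\Gamma/e$. Reorder the word so that it begins with $vw$, with the corresponding sign. Near the face, use as coordinates the vector $u_e$ and the position of $*$. The latter is the position of $w$, or of $v$ if only $v$ is internal. In all cases, the product orientation of the first two factors is $(-1)^n$ times the orientation given by these coordinates.

The face is a bundle of spheres of dimension $n\pm1$, and only the form of $e$ depends on the point of the sphere. Its fiber integral is $1$, unless $e$ is external with two internal ends. In that case, it is a $2$-form on $[0,1]\times\R^n$ that depends only on the label of $e$.

We obtain the following rule, for both parities of $n$. Up to a sign that depends only on $n$ and $k$, the face contributes the integral of $\Gamma/e$ (with the $2$-form, if any) for the word obtained as follows: \emph{multiply by $\varepsilon(\Gamma)$, move $v$ to the front, delete it, and rename $w$ as $*$}.

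Automorphisms act freely on labellings. So we may sum over isomorphism classes of labelled diagrams, all with weight $1/(2k)!$. If $e$ joins two trivalent vertices, then $*$ carries two legs. Exchanging their labels amounts to exchanging two letters, so these contributions cancel in pairs.

The other faces are paired in the following table. The two faces of a row have the same labelled quotient graph, and the same label on the contracted edge. The letters $a,a_1$ denote initial vertices of maximal external paths, and $b,b_1$ denote final vertices. The vertex $w$ is internal and trivalent, $x$ is external, and $\ell$ is the univalent neighbor of $w$ or $x$. The pairs that are not displayed are the same for both diagrams.
\[\begin{array}{|c|l||c|l|}
\hline
\text{edge}&\text{word}&\text{edge}&\text{word}\\\hline
\ell\to w&\ell w\mapsto *&a\to b&ba\mapsto-*\\
b\to a&ba_1\,b_1a\mapsto a_1b_1*&\ell\to x&\ell x\,b_1a_1\mapsto *\,b_1a_1\\
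b\to a&ba\mapsto *&\ell\to x&-\ell x\mapsto-*\\
b\to w&ba_1\,\ell w\mapsto a_1\ell\,*&x\to b&\ell x\,ba_1\mapsto-\ell*a_1\\
w\to a&\ell w\,b_1a\mapsto-\ell b_1*&a\to x&b_1a\,\ell x\mapsto-b_1\ell\,*\\\hline
\end{array}\]
The third row replaces the second one when the diagram on the right is the wheel. In each row, the two resulting words are opposite. Every edge that does not join two trivalent vertices appears exactly once. So the principal faces cancel, and only the anomalous faces remain. This proves Lemma \ref{faces}.\qed

\section{Proofs of Corollary \ref{cor} and Proposition \ref{sharp}}\label{S7}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorem \ref{main}. Write $\doteq$ for equality up to units. The alternating product $R$ of the orders of the homology modules is multiplicative in exact sequences. Milnor's duality theorem \cite{M1}, for the compact oriented $(n+2)$-manifold $X$, states that $R_{(X,\partial X)}(t)\doteq R_X(t^{-1})^{(-1)^{n+1}}$. Since $R_{\partial X}\doteq(t^m-1)^{-1-(-1)^n}$, we get
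\[\mathcal T_\psi(-h)=\mathcal T_\psi(h)^{(-1)^{n+1}}.\]
So $T_k=0$ when $k\equiv n\bmod2$.

The exterior of $\psi_1\sharp\psi_2$ is the union of the two exteriors along a thickened meridian. The Mayer--Vietoris sequence gives $\mathcal T_{\psi_1\sharp\psi_2}=\mathcal T_{\psi_1}\mathcal T_{\psi_2}$, which is additivity.

Let $n$ be odd. The families of \cite{L1} are antisymmetric along the knot, so $Z_k=I_k$ for them. It remains to compare orientations. In \cite[Section 2.4]{L1}, the coordinates of the vertices are distributed among the external half-edges, as forms of odd degree. The product over the external edges is then multiplied by a sign. This sign equals $(-1)^r$, where $r$ is the number of maximal external paths with bivalent ends.

Along such a path from $a$ to $b$, the product regroups as $ab\prod\ell x$. A leg to an internal vertex gives $\ell w$. The sign $(-1)^r$ turns each $ab$ into $ba$. For the wheel, regrouping requires moving one odd form past $2k-1$ others, which gives $\varepsilon(\Gamma_k)=-1$. So (\ref{form}) is the sum of \cite{L1}. In non-parallelizable spaces, \cite{L1} defines the invariant as $\frac12Z_k(\psi\sharp\psi)$, which agrees with ours by additivity.
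\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose generic vectors $P_2,\dots,P_6\in\s^{n+1}$. Any four of them are linearly independent, and the determinant $[i,j]$ of the $z$-components of $P_i$ and $P_j$ is nonzero for $i\neq j$. Let the $\alpha_j$ be pullbacks by $G$ of symmetric forms. For $j\geq2$, let $\beta_j=G^*\omega_j$, where $\omega_j$ is symmetric and concentrated near $\pm P_j$.

Let $g$ be an even function on $\s^{n+1}$ that vanishes near $\s^{n-1}$. Let $\eta$ be a compactly supported $n$-form on $\R^n$ with integral one. Extend $\zeta_1=g\eta$ from $U_\psi$ to a symmetric form on $C_2(\R^{n+2})$ that vanishes on $\partial_\infty$, and set $\beta_1=G^*\omega_1+\dd\zeta_1$ with $\omega_1$ symmetric. By Theorem \ref{main}, $I_3=A_3$.

In $A_3$, the edge labelled $1$ must be external and carry $g\,\dd\lambda\wedge\eta$, since no other term contains $\dd\lambda$. The diagrams with an external edge between two internal vertices contribute zero. Besides the wheel, only one diagram of degree $3$ remains. It has two external vertices, and each of them is joined to the knot by two edges. One of these two pairs of edges avoids the label $1$, and its $z$-components cannot be parallel. So this diagram contributes zero. If the label $1$ is on a leg of the wheel, the three vectors of the cycle cannot add up to zero, and the contribution is zero again.

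Now let the label $1$ be on $x_3\to x_1$. Let $a,b$ be the labels of $x_1\to x_2$ and $x_2\to x_3$, and let $c,d,e$ be those of the legs at $x_1,x_2,x_3$. Require these five edges to be parallel to the corresponding $P_j$. The solutions form one line of $L_V$. When the $z$-component of $x_2$ is that of $P_d$, the solution satisfies
\begin{equation}\label{line}
x_3-x_1=\frac{[d,c]}{[a,c]}P_a-\frac{[d,e]}{[b,e]}P_b.
\end{equation}
This line depends smoothly on the five directions. So the map $Q_V\to(\R P^{n+1})^5$ is a trivial double cover over a neighborhood of these directions. Its two sheets contribute equally, because $\dim L_V$ is even and all the forms are symmetric. If $g$ is constant near the direction of (\ref{line}), and the $\omega_j$ are concentrated enough, the contribution is a fixed nonzero multiple of this constant, up to sign.

The direction of (\ref{line}) is not tangent to the knot. It determines $\{a,b\}$, by linear independence. Once $(a,b)$ is fixed, the ratios of the two coefficients are distinct rational functions for the six orders of $(c,d,e)$. So, for generic $P_j$, this direction determines the labelling up to $(a,b,c,d,e)\mapsto(b,a,e,d,c)$, which reverses the cycle. This reversal does not change the orientation, since $n$ is even. It permutes cyclically the three forms of the cycle, which is an even permutation. So the two labellings contribute equally.

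Take $g$ equal to $1$ near one of these directions and its opposite, and to $0$ near all the others. Then $A_3\neq0$.
\end{proof}

\begin{thebibliography}{Les}
\bibitem[Bo]{Bo} R. Bott, \emph{Configuration spaces and imbedding invariants}, Turkish J. Math. 20 (1996), 1--17.
\bibitem[BC]{BC} R. Bott and A. S. Cattaneo, \emph{Integral invariants of 3-manifolds}, J. Differential Geom. 48 (1998), 91--133.
\bibitem[CR]{CR} A. S. Cattaneo and C. A. Rossi, \emph{Wilson surfaces and higher dimensional knot invariants}, Comm. Math. Phys. 256 (2005), 513--537.
\bibitem[HM]{HM} J. F. Hughes and P. M. Melvin, \emph{The Smale invariant of a knot}, Comment. Math. Helv. 60 (1985), 615--627.
\bibitem[Ko]{Ko} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.
\bibitem[KT]{KT} G. Kuperberg and D. Thurston, \emph{Perturbative 3-manifold invariants by cut-and-paste topology}, arXiv:math/9912167.
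\bibitem[Les]{Les} C. Lescop, \emph{Invariants of links and 3-manifolds from graph configurations}, arXiv:2001.09929.
\bibitem[L1]{L1} D. Leturcq, \emph{Generalized Bott--Cattaneo--Rossi invariants of high-dimensional long knots}, J. Math. Soc. Japan 73 (2021), 815--860; arXiv:1907.01712.
\bibitem[L2]{L2} D. Leturcq, \emph{Generalized Bott--Cattaneo--Rossi invariants in terms of Alexander polynomials}, J. Math. Soc. Japan 75 (2023), 1119--1176; arXiv:2003.01007.
\bibitem[L3]{L3} D. Leturcq, \emph{Bott--Cattaneo--Rossi invariants for long knots in asymptotic homology $\R^3$}, arXiv:2011.03926.
\bibitem[M1]{M1} J. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. 76 (1962), 137--147.
\bibitem[M2]{M2} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.
\bibitem[Ro]{Ro} C. A. Rossi, \emph{Invariants of higher-dimensional knots and topological quantum field theories}, Ph.D. thesis, Universit\"at Z\"urich, 2002.
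\bibitem[SW]{SW} K. Sakai and T. Watanabe, \emph{1-loop graphs and configuration space integral for embedding spaces}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 497--533.
\bibitem[Si]{Si} D. Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. 10 (2004), 391--428.
\bibitem[Wa]{Wa} T. Watanabe, \emph{Configuration space integral for long $n$-knots and the Alexander polynomial}, Algebr. Geom. Topol. 7 (2007), 47--92.
\end{thebibliography}

\end{document}
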